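# Sharp and time-uniform $L^1$ asymptotics for the strongly coupled FitzHugh–Nagumo equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the mean-field FitzHugh–Nagumo equation with local coupling $1/\varepsilon$, Blaustein proved $L^1$ convergence to a product profile with error $e^{bt}\sqrt\varepsilon$, integrated in time. We construct an explicit corrected profile whose $L^1$ error is $O(\varepsilon)$ at each positive time, uniformly for $t\ge1$. The constant depends on the initial data only through one moment, and the rate is optimal. We also compute the leading term of the error for the product profile, which is exactly of order $\sqrt\varepsilon$, and show that this profile breaks down at time $b^{-1}\ln(1/\varepsilon)+O(1)$.

## 1. Setting and previous results

Let $K\subset\mathbb R^n$ be compact and write $\Psi*g(x)=\int_K\Psi(x,x')g(x')\,dx'$. For $t\geq 0$ and $x\in K$, the probability measure $\mu=\mu^\varepsilon(t,x)$ on $\mathbb R^2$ solves
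$$
\partial_t\mu+\partial_v\big[\big(N(v)-w-\psi v+\Psi*(\rho V)-\lambda(v-V)\big)\mu\big]+\partial_w\big[(av-bw+c)\mu\big]=\partial_v^2\mu. \tag{1}
$$
Here $(V,W)=\int(v,w)\,d\mu$, the function $\rho=\rho_0^\varepsilon(x)$ is the density of neurons, and
$$\psi=\Psi*\rho,\qquad \lambda=\rho(x)/\varepsilon .$$

**Standing assumptions.**

- $a,c\in\mathbb R$, $b>0$, $0<m_*\le\rho\le1/m_*$, and $\sup_x\int_K|\Psi(x,x')|\,dx'<\infty$.
- $N\in C^2$, $N(v)/v\to-\infty$ as $|v|\to\infty$, and $|N(v)|\le C(1+|v|^p)$ for some $p\ge2$.
- $\sup_{\varepsilon,x}\int(|v|^q+|w|^q)\,d\mu^\varepsilon(0,x)<\infty$ for some $q\ge\max(p,3)$.

A *solution* is a distributional solution, measurable in $x$ and narrowly continuous in $t$, whose moments of each order are bounded on each $[0,T]\times K$. These last bounds may depend on $\varepsilon$. They serve only to justify, by truncation, test functions of polynomial growth. The solutions constructed in [BF, Theorem 2.3] and studied in [B] are of this type, and the hypotheses of [B] imply ours with $q=2p$.

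**Notation.** The norm $\|\cdot\|$ is the total variation norm, equal to the $L^1$ norm for densities. We write $\mathcal N(m,Q)$ for a Gaussian law, $M_\lambda=\mathcal N(0,1/\lambda)$, $\varphi=M_1$ and $\hat t=\min(t,1)$.

Let $f(t)$ be the law of $(y,z)=(v-V,w-W)$ under $\mu(t,x)$. Its marginals are $f_1,f_2$, and $(Y_0,Z_0)$ has law $f(0)$. Statements hold for $\varepsilon\le\varepsilon_0$. The constants $\varepsilon_0$ and $C$ depend only on the data and bounds in the assumptions, never on $\varepsilon$, $t$ or $x$.

### Previous results

Let $\theta^2=\varepsilon+(1-\varepsilon)e^{-2\lambda t}$, and let $\nu^\varepsilon(t)$ be the law of $(y/\theta,z)$ under $f(t)$. For a probability density $\bar\nu_0$, which may depend on $x$, put
$$\bar\nu(t,z)=e^{bt}\bar\nu_0(e^{bt}z),\qquad \mathcal E(t)=\|\nu^\varepsilon(t)-M_\rho\otimes\bar\nu(t)\|,\qquad\delta_0=\sup_x\|f_2(0)-\bar\nu_0\|.$$

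To my knowledge, the best $L^1$ result is Blaustein's [B, Theorem 2.1]:
$$
\int_0^T\mathcal E(t)\,dt\le2\sqrt2\,T\delta_0^{1/2}+C\sqrt\varepsilon\,e^{bT}. \tag{2}
$$
Besides moment bounds, it assumes the following, uniformly in $\varepsilon$ and $x$:

- the entropy of $f(0)$ is bounded;
- $\bar\nu_0\in W^{2,1}$ and $z\bar\nu_0'\in L^1$;
- $f(0)$ is Lipschitz in $L^1$ under translations in $z$ and under shears, the latter meaning
$$\|f(0,y,z+\gamma y)-f(0,y,z)\|\le C|\gamma|. \tag{3}$$

The discussion after [B, Theorem 2.2] suggests that the optimal rate should be $O(\varepsilon)$, but considers it unlikely to be recovered in $L^1$.

For data bounded in Gaussian-weighted Sobolev spaces, [B, Theorem 2.3] gives weighted $L^2$ bounds at fixed times. The rates are $e^{Ct}\sqrt\varepsilon$ for the joint law after an initial layer, and $e^{Ct}\varepsilon|\ln\varepsilon|^{1/2}$ for $f_2$.

Blaustein and Filbet [BF] obtain the rate $\varepsilon$ for $\mu^\varepsilon$ in Wasserstein distance. Blaustein and Bouin [BB], following Quiñinao and Touboul [QT], estimate $\varepsilon\ln\mu^\varepsilon$ up to $O(\varepsilon)$ for well-prepared data. This determines the density locally up to a bounded factor. Luçon and Poquet [LP] prove a long-time Gaussian approximation in Wasserstein distance in a different regime, where coupling and noise both dominate.

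## 2. Results

Let $f^{\rm OU}(t)$ be the law at time $t$ of the Ornstein–Uhlenbeck process
$$dY=(-\lambda Y-Z)\,dt+\sqrt2\,dB,\qquad dZ=(aY-bZ)\,dt,$$
started from $f(0)$. Set
$$\beta=b+\frac a\lambda,\qquad\Sigma(t)=\frac{1-e^{-2bt}}b,\qquad\sigma(t)^2=\Big(\Sigma(t)-\frac4\lambda\Big)_+ .$$
Take $G\sim\varphi$, $\xi\sim M_\lambda$ and $(Y_0,Z_0)$ independent, and define
$$
S_t=e^{-\beta t}\Big(Z_0+\frac a\lambda Y_0\Big)+\frac a\lambda\sigma(t)G,\qquad
\Pi(t)=\operatorname{Law}\Big(\xi-\frac{S_t}\lambda,\ S_t+\frac a\lambda\xi\Big).
$$
Thus $\Pi$ is a product measure in slightly tilted coordinates. Neither $f^{\rm OU}$ nor $\Pi$ depends on $N$ or $\Psi$. Finally, let
$$\mathcal R(t)=\varepsilon/\sqrt{\hat t}+\varepsilon^{-1/2}e^{-\lambda t}.$$

**Theorem 1 (rate $\varepsilon$, uniformly in time).** Under the standing assumptions alone, for all $t>0$,
$$
\|f(t)-f^{\rm OU}(t)\|\le C\min\big(\sqrt t,\ \varepsilon/\sqrt{\hat t}\,\big),\qquad\|f(t)-\Pi(t)\|\le C\,\mathcal R(t).
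$$
In particular, both distances are at most $C\varepsilon$ for all $t\ge1$ and $x\in K$.

No entropy bound, regularity or preparation of the data is needed. The next result identifies the following order for the voltage. Put
$$\ell(t)=N'(V(t))-\psi,\qquad\mathcal R'(t)=\varepsilon^{3/2}+\varepsilon^{-1/2}e^{-\lambda t/2}.$$

**Theorem 2 (voltage law and optimality).** Under the same assumptions,
$$
\Big\|f_1(t)-\mathcal N\Big(0,\ \frac1\lambda+\frac{\ell(t)+e^{-2bt}\,\mathbb EZ_0^2}{\lambda^2}\Big)\Big\|\le C\mathcal R'(t).
$$
Moreover, both distances in Theorem 1 are at least $\sqrt{2/(\pi e)}\,|\ell(t)|/\lambda-C\mathcal R'(t)$.

For example, take $N(v)=v-v^3$, $\Psi=0$, $c=0$, and a solution from [BF] with data invariant under $(v,w)\mapsto(-v,-w)$. By uniqueness $V\equiv0$, so $\ell\equiv1$. The rate $\varepsilon$ in Theorem 1 is then attained at every $t\geq1$.

We now return to the profile of [B]. Define
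$$\delta=\|\operatorname{Law}(S_0)-\bar\nu_0\|,\qquad\Delta(t)=\big\|\bar\nu_0*\mathcal N\big(0,a^2\sigma(t)^2e^{2bt}/\lambda^2\big)-\bar\nu_0\big\|,$$
where $*$ is now the usual convolution. Under (3), $\delta\le\delta_0+C\varepsilon$.

**Theorem 3 (exact error of the product profile).** Let $j\in\{1,2\}$ and assume
$$\int(1+|z|)|\bar\nu_0'|+\|\bar\nu_0^{(j)}\|\le m_1.$$
Put $\mathcal R_j(t)=\mathcal R(t)+\varepsilon t+(\varepsilon e^{bt})^j$. Then, for all $t>0$,
$$\big\|f(t)-M_\lambda(y+z/\lambda)\,\bar\nu(t,z)\big\|\le\delta+C\mathcal R_j(t), \tag{4}$$
$$\Big|\mathcal E(t)-\sqrt{\tfrac{2\varepsilon}{\pi\rho}}\;e^{-bt}\,\mathbb E|Z_0|\Big|\le2\delta+C\mathcal R_j(t), \tag{5}$$
$$|\mathcal E(t)-\Delta(t)|\le2\delta+C\big(\mathcal R(t)+\sqrt\varepsilon+\varepsilon t\big). \tag{6}$$

Taking marginals in (4) gives $\|f_2(t)-\bar\nu(t)\|\le\delta+O(\varepsilon)$ at each fixed $t>0$, with no logarithm.

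**Corollary 4.** Assume (3) and the hypothesis of Theorem 3 with $j=1$. Both follow from the hypotheses of (2). Then, for all $T>0$,
$$\int_0^T\mathcal E(t)\,dt\le2T\delta_0+C\sqrt\varepsilon+C\varepsilon e^{bT}. \tag{7}$$
If also $\delta_0=O(\varepsilon)$, the following hold.

1. $\mathbb E|Z_0|$ is bounded below by a positive constant, and
$$\int_0^T\mathcal E(t)\,dt=\sqrt{\tfrac{2\varepsilon}{\pi\rho}}\;\frac{1-e^{-bT}}b\,\mathbb E|Z_0|+O_T(\varepsilon|\ln\varepsilon|).$$
2. For fixed $t>0$ and small $\varepsilon$, every product of probability measures in $y$ and $z$ is at distance at least $c_t\sqrt\varepsilon$ from $f(t)$, where $c_t>0$.
3. For fixed $s\in\mathbb R$,
$$\lim_{\varepsilon\to0}\mathcal E\big(b^{-1}\ln\lambda+s\big)=\big\|\bar\nu_0*\mathcal N(0,a^2e^{2bs}/b)-\bar\nu_0\big\|.$$
This limit tends to $0$ as $s\to-\infty$. If $a\ne0$, it tends to the maximal value $2$ as $s\to+\infty$.

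Since $\delta_0\le2$, estimate (7) implies (2). The question about the rate $\varepsilon$ is also settled: this rate is false for every product profile in $(y,z)$, and true after the shift $y\mapsto y+z/\lambda$.

Like (2), these results are centred at the true means. On bounded time intervals, a closed system determines the means accurately enough to keep the rate $\varepsilon$. Write $\mathcal LV=\psi V-\Psi*(\rho V)$.

**Theorem 5 (original variables).** In addition to the hypothesis of Theorem 3 with $j=1$, assume $N\in C^3$, $p\ge3$, $|N'''(v)|\le C(1+|v|^{p-3})$ and $q\ge2p$. Let
$$\partial_t\tilde V=N(\tilde V)+\frac{N''(\tilde V)}{2\lambda}-\tilde W-\mathcal L\tilde V,\qquad\partial_t\tilde W=a\tilde V-b\tilde W+c,$$
with $\tilde W(0)=W(0)$ and
$$\tilde V(0)=V(0)+\frac1\lambda\int_0^1\mathbb E\big[N(V(0)+sY_0)-N(V(0))\big]\frac{ds}s .$$
For each $T$ and all $\varepsilon\le\varepsilon_T$, this solution exists on $[0,T]$, and for $0<t\le T$,
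$$\Big\|\mu^\varepsilon(t,x)-M_\lambda\Big(v-\tilde V+\frac{w-\tilde W}\lambda\Big)\bar\nu(t,w-\tilde W)\Big\|\le\delta+C_T\mathcal R(t).$$

**Method and credits.** We linearise around $V(t)$, which leaves a drift remainder of size $\varepsilon$ after the initial layer. We then apply Duhamel's formula with a smoothing estimate that is uniform in $\lambda$ and integrable over all times (Lemma 8).

That estimate is proved by coupling and change of measure, a technique used for degenerate diffusions by Guillin and Wang [GW]. Comparison with a linearised process in total variation is familiar for small-noise diffusions; see Barrera and Jara [BJ]. The slow variable $z+ay/\lambda$ appears in [B]. The term $N''/(2\lambda)$ corresponds to the Gaussian averaging in [LP].

## 3. Moments and linearisation

The next lemma is essentially in [BF]. We prove it under our assumptions. Let $\Lambda(t)=(\int|y|^q\,df(t))^{1/q}$.

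**Lemma 6.** We have $\int(|v|^q+|w|^q)\,d\mu+|\partial_tV|\le C$ and $\Lambda(t)\le C(\sqrt\varepsilon+e^{-\lambda t})$.

*Proof.* Let $U(t,x)=\int(|v|^q+|w|^q)\,d\mu$. The stiff term contributes nonpositively to $\partial_tU$, because
$$\int|v|^{q-2}v\,(v-V)\,d\mu=\int\big(|v|^{q-2}v-|V|^{q-2}V\big)(v-V)\,d\mu\ge0.$$
For every $A>0$ we have $|v|^{q-2}vN(v)\le C_A-A|v|^q$. Also $|\Psi*(\rho V)|^q\le C\sup_{x'}U(t,x')$. Young's inequality, with $A$ large, gives
$$\tfrac1q\partial_tU\le C-\tfrac b2U+\tfrac b4\sup_{x'}U(t,x').$$
The finite number $U_T=\sup_{[0,T]\times K}U$ therefore satisfies $U_T\le C+U_T/2$. So $U\le C$. Hence
$$\partial_tV=\int N\,d\mu-W-\mathcal LV \tag{8}$$
is bounded. It is also continuous in $t$.

In centred variables, the $y$-drift is $-\lambda y+N(V+y)-\int N\,d\mu-\psi y-z$. Since $V$ is bounded, $\operatorname{sign}(y)N(V+y)\le C$. Testing with $|y|^q$ and using Hölder's inequality gives, wherever $\Lambda>0$,
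$$\Lambda'\le-\lambda\Lambda+C+(q-1)/\Lambda .$$
Thus $\Lambda'\le-\lambda\Lambda+C\sqrt\lambda$ whenever $\Lambda\ge\lambda^{-1/2}$. Integrate from the last time at which $\Lambda\le\lambda^{-1/2}$, or from $0$ if there is none. ∎

Put
$$r(V,y)=N(V+y)-N(V)-N'(V)y,\qquad R(t,y)=r(V,y)-\int r\,df.$$
Since $\int y\,df=0$, the centred equation is
$$\partial_tf+\partial_y\big[(-(\lambda-\ell)y-z+R)f\big]+\partial_z\big[(ay-bz)f\big]=\partial_y^2f. \tag{9}$$
We have $|r|\le C(y^2+|y|^p)$, by Taylor's formula for $|y|\le1$ and by the growth of $N$ for $|y|\ge1$. Lemma 6 therefore gives, for some constant $L$,
$$|\ell|+|\ell'|\le L,\qquad\int|R(t,y)|\,df(t)\le C\Lambda(t)^2\le C(\varepsilon+e^{-2\lambda t}). \tag{10}$$

## 4. The linear flow

Let $P_{s,t}$ be the transition operators of
$$dY=\big(-(\lambda-\ell(t))Y-Z\big)dt+\sqrt2\,dB,\qquad dZ=(aY-bZ)\,dt, \tag{11}$$
and let $f^\ell(t)$ be the law of the solution started from $f(0)$. This section uses only $|\ell|\le L$, so it also applies with $\ell$ replaced by $0$. We take $\lambda\ge\max(1,4(L+b),8|a|/b)$ and write $\tau=t-s$.

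Let $k(t,s)=(k_1,k_2)$ solve
$$\partial_tk_1=-(\lambda-\ell)k_1-ak_2,\qquad\partial_tk_2=k_1-bk_2,\qquad k(s,s)=(1,0).$$
Define also
$$e_\ell(t,s)=e^{-\int_s^t(\lambda-\ell)},\qquad h(t,s)=\Big(e^{-\lambda\tau},\ \frac{e^{-b\tau}-e^{-\lambda\tau}}\lambda\Big).$$

**Lemma 7.** For $0\le s\le t$,
$$|k_1-e_\ell|\le C\lambda^{-2}e^{-b\tau/2},\qquad|k_2|\le C\min(\tau,\lambda^{-1})e^{-b\tau/2}, \tag{12}$$
$$|k_1-h_1|\le C\big(\lambda^{-1}e^{-\lambda\tau/2}+\lambda^{-2}e^{-b\tau/2}\big),\qquad|k_2-h_2|\le C\lambda^{-2}e^{-b\tau/2}. \tag{13}$$

*Proof.* We have $e_\ell\le e^{-3\lambda\tau/4}$ and
$$k_1(t,s)=e_\ell(t,s)-a\int_s^te_\ell(t,u)k_2(u,s)\,du,\qquad k_2(t,s)=\int_s^te^{-b(t-u)}k_1(u,s)\,du.$$
Let $J=\sup_{s\le u\le t}e^{b(u-s)/2}|k_2(u,s)|$. The first identity gives
$$|k_1-e_\ell|(u,s)\le2|a|J\lambda^{-1}e^{-b(u-s)/2}.$$
The second then gives $J\le2/\lambda+4|a|J/(b\lambda)$, so $J\le4/\lambda$. In particular $|k_1|\le Ce^{-b\tau/2}$, and hence also $|k_2|\le C\tau e^{-b\tau/2}$. This proves (12).

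Next, $|e_\ell-h_1|\le L\tau e^{-3\lambda\tau/4}\le C\lambda^{-1}e^{-\lambda\tau/2}$, which gives the first bound in (13). For the second, insert the first into the formula for $k_2$ and use
$$\int_s^te^{-b(t-u)}h_1(u,s)\,du=\frac\lambda{\lambda-b}h_2=h_2+O(\lambda^{-2}e^{-b\tau}).\qquad∎$$

Below, $\phi$ denotes a smooth function with bounded derivatives and $|\phi|\le1$. Such functions suffice to compute $\|\cdot\|$ by duality.

**Lemma 8 (smoothing, uniformly in $\lambda$).** We have $|\partial_yP_{s,t}\phi|\le C\tau^{-1/2}e^{-b\tau/4}$.

*Proof.* Choose a smooth $\chi$ on $[s,t]$, equal to $1$ on the first half and to $0$ near $t$, with $|\chi'|\le C/\tau$ and $|\chi''|\le C/\tau^2$. With $k=k(\cdot,s)$, set
$$\alpha_1=\chi k_1+\chi'k_2,\qquad\alpha_2=\chi k_2.$$
Then $\alpha(s)=(1,0)$ and $\alpha(t)=0$. Differentiation gives
$$\alpha_1'=-(\lambda-\ell)\alpha_1-a\alpha_2+\omega,\qquad\alpha_2'=\alpha_1-b\alpha_2,$$
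where
$$\omega=2\chi'k_1+\chi''k_2+(\lambda-\ell-b)\chi'k_2.$$
The function $\omega$ vanishes on the first half of $[s,t]$. Apply (12), bounding $k_2$ with the factor $\tau$ in the second term and with $\lambda^{-1}$ in the third. This gives $|\omega|\le C\tau^{-1}e^{-b\tau/4}$.

Consider the solution of (11) started at $(y,z)$ and driven by $B$. Compare it with the solution started at $(y+\gamma,z)$ and driven by $B+\frac\gamma{\sqrt2}\int_s^\cdot\omega$. They differ by $\gamma(\alpha_1,a\alpha_2)$, so they coincide at time $t$.

By the Cameron–Martin formula and Pinsker's inequality, the laws of the two driving paths are at distance at most $|\gamma|\,\|\omega\|_{L^2}/\sqrt2$. Hence
$$|P_{s,t}\phi(y+\gamma,z)-P_{s,t}\phi(y,z)|\le C|\gamma|\tau^{-1/2}e^{-b\tau/4}.\qquad∎$$

We also need a standard fact.

**Lemma 9.** In dimension at most two, if $Q\ge I/2$, then
$$\|\mathcal N(m,Q)-\mathcal N(m',Q')\|\le C\big(|m-m'|+|Q-Q'|\big).$$

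*Proof.* We may assume $|Q-Q'|\le1/4$. Along the segment joining the two pairs of parameters, the density $g$ has covariance at least $I/4$. Its derivative along the segment is $-(m'-m)\cdot\nabla g+\frac12(Q'-Q):\nabla^2g$. Both $\|\nabla g\|$ and $\|\nabla^2g\|$ are bounded. ∎

## 5. Proof of Theorem 1

**Step 1: removing the nonlinearity.** The function $s\mapsto P_{s,t}\phi$ has bounded spatial derivatives and solves the backward equation of (11). Testing (9) with it gives
$$\int\phi\,d\big(f(t)-f^\ell(t)\big)=\int_0^t\!\!\int R(s,y)\,\partial_yP_{s,t}\phi\;df(s)\,ds. \tag{14}$$
By (10) and Lemma 8,
$$\|f(t)-f^\ell(t)\|\le C\int_0^t\frac{e^{-b(t-s)/4}}{\sqrt{t-s}}(\varepsilon+e^{-2\lambda s})\,ds\le\frac{C\varepsilon}{\sqrt{\hat t}}. \tag{15}$$
For the last inequality, splitting at $t/2$ gives
$$\int_0^t\frac{e^{-2\lambda s}}{\sqrt{t-s}}\,ds\le\frac1{\lambda\sqrt{2t}}+\sqrt{2t}\,e^{-\lambda t}\le\frac C{\lambda\sqrt t}.$$

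The same argument applies to the flow with $\ell=0$ and the remainder $R+\ell y$, which is bounded in $L^1(f(s))$. It gives $\|f(t)-f^{\rm OU}(t)\|\le C\sqrt t$ for all $t$.

Let $A$ be a large constant, fixed in Step 2, and take $\lambda\ge A$. If $t\le A/\lambda$, then $\sqrt t\le C\varepsilon/\sqrt t$, and $\mathcal R(t)$ is bounded below by a positive constant. Both claims of the theorem follow in this case. From now on $t\ge A/\lambda$.

**Step 2: Gaussian representation.** Condition on $(Y_0,Z_0)=u_0=(y_0,z_0)$. In (11) we have $Z_t=e^{-bt}z_0+a\zeta_t$, where $\zeta_t=\int_0^te^{-b(t-s)}Y_s\,ds$. Variation of constants gives $(Y_t,\zeta_t)=X[k]$, where
$$X[k]=y_0\,k(t,0)-z_0\int_0^tk(t,s)e^{-bs}\,ds+\sqrt2\int_0^tk(t,s)\,dB_s. \tag{16}$$
Thus $(Y_t,Z_t)=\mathcal TX[k]$, with $\mathcal T(y,\zeta)=(y,e^{-bt}z_0+a\zeta)$. Taking images under $\mathcal T$ does not increase distances between laws, so it suffices to compare laws in the variables $(y,\zeta)$. This also covers $a=0$.

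Define $X[h]$ by (16) with $h$ in place of $k$. Its covariance $Q$ has entries
$$Q_{11}=\frac{1-e^{-2\lambda t}}\lambda,\qquad Q_{12}=\frac2\lambda\Big[\frac{1-e^{-(\lambda+b)t}}{\lambda+b}-\frac{1-e^{-2\lambda t}}{2\lambda}\Big],$$
$$Q_{22}=\frac1{\lambda^2}\Big[\Sigma-4\,\frac{1-e^{-(\lambda+b)t}}{\lambda+b}+\frac{1-e^{-2\lambda t}}\lambda\Big].$$
With $\eta=\lambda^{-1}+e^{-\lambda t}$, these satisfy
$$Q_{11}=\frac{1+O(\eta)}\lambda,\qquad Q_{12}=\frac{1+O(\eta)}{\lambda^2},\qquad Q_{22}=\frac\Sigma{\lambda^2}-\frac{3+O(\eta)}{\lambda^3}. \tag{17}$$

Let $D=\operatorname{diag}(\sqrt\lambda,\lambda/\sqrt\Sigma)$. Since $\Sigma$ is comparable to $\hat t$,
$$DQD=I+O\big((\lambda\hat t)^{-1/2}\big).$$
We fix $A$ so large that $I/2\le DQD\le2I$ and $\lambda\Sigma\ge4$ whenever $\lambda\hat t\ge A$.

**Step 3: removing $\ell$.** By (13) and $e^{-\lambda t/2}\le(\lambda t)^{-1/2}$,
$$\big|D(\mathbb EX[k]-\mathbb EX[h])\big|\le C|u_0|\big(\lambda^{-1/2}e^{-\lambda t/2}+\lambda^{-3/2}+\lambda^{-1}\Sigma^{-1/2}\big)\le\frac{C|u_0|\varepsilon}{\sqrt{\hat t}}.$$
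Estimate (13) also gives $\|D(k-h)(t,\cdot)\|_{L^2(0,t)}\le C/\lambda$, while $\|Dh(t,\cdot)\|_{L^2(0,t)}\le C$ by Step 2. So the covariances of $DX[k]$ and $DX[h]$ differ by $O(1/\lambda)$. Lemma 9 yields
$$\|\operatorname{Law}X[k]-\operatorname{Law}X[h]\|\le C(1+|u_0|)\,\varepsilon/\sqrt{\hat t}. \tag{18}$$
This also holds with $\ell$ replaced by $0$, and $X[h]$ does not depend on $\ell$. Applying $\mathcal T$ and averaging over $u_0$ gives $\|f^\ell-f^{\rm OU}\|\le C\varepsilon/\sqrt{\hat t}$. With (15), this proves the first claim.

**Step 4: the explicit profile.** Conditionally on $u_0$, the vector defining $\Pi(t)$ equals $\mathcal TX^*$, where
$$X^*=\Big(\xi-\frac{S_t}\lambda,\ \ \frac1\lambda\Big[e^{-\beta t}y_0-z_0\int_0^te^{-bt-as/\lambda}\,ds+\sigma G+\xi\Big]\Big).$$
The covariance entries of $X^*$ are
$$\frac1\lambda+\frac{a^2\sigma^2}{\lambda^4},\qquad\frac1{\lambda^2}-\frac{a\sigma^2}{\lambda^3},\qquad\frac{\sigma^2}{\lambda^2}+\frac1{\lambda^3}.$$
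Since $\sigma^2=\Sigma-4/\lambda$, they also satisfy (17). Hence the covariances of $DX^*$ and $DX[h]$ differ by $O(\eta)$.

Put $I_t=(e^{-bt}-e^{-\lambda t})/(\lambda-b)$. Then
$$\mathbb EX[h]=\Big(y_0e^{-\lambda t}-z_0I_t,\ \ \frac{y_0(e^{-bt}-e^{-\lambda t})-z_0(te^{-bt}-I_t)}\lambda\Big).$$
For $0\le s\le t$ we have $|e^{-bt-as/\lambda}-e^{-bt}|\le C\lambda^{-1}te^{-bt/2}$. So both $\mathbb EX[h]$ and $\mathbb EX^*$ have the form
$$\frac{e^{-bt}}\lambda\big(-z_0,\ y_0-tz_0\big)+|u_0|\Big(O(e^{-\lambda t}+\lambda^{-2}),\ O(\lambda^{-1}e^{-\lambda t}+\lambda^{-2})\Big).$$
Using $\Sigma^{-1/2}\le\sqrt\lambda$, we obtain $|D(\mathbb EX^*-\mathbb EX[h])|\le C|u_0|\mathcal R(t)$. By Lemma 9,
$$\|\operatorname{Law}X^*-\operatorname{Law}X[h]\|\le C(1+|u_0|)\mathcal R(t).$$
Combine this with (18), apply $\mathcal T$, average over $u_0$, and use (15). ∎

## 6. Proof of Theorem 2

Given the state at time $s$, the variable $Y_t$ in (11) is Gaussian. Its mean has $y$-derivative $k_1(t,s)$, and its variance is
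$$\Gamma(t,s)=2\int_s^tk_1(t,u)^2\,du.$$
For $t-u\le1/\lambda$, (12) gives $k_1(t,u)\ge e^{-5/4}-C\lambda^{-2}\ge1/4$. Hence $\Gamma(t,s)\ge\frac18\min(\tau,1/\lambda)$. For test functions $\phi=\phi(y)$, it follows that
$$|\partial_yP_{s,t}\phi|\le\frac{|k_1|}{\sqrt\Gamma}\le C\big(\tau^{-1/2}+\sqrt\lambda\big)\big(e^{-3\lambda\tau/4}+\lambda^{-2}e^{-b\tau/2}\big).$$
Insert this in (14), and use (10) with $e^{-2\lambda s}\le e^{-\lambda s/2}$. We get
$$\|f_1(t)-f_1^\ell(t)\|\le C\lambda^{-1/2}(\varepsilon+e^{-\lambda t/2})+C\lambda^{-3/2}\le C\mathcal R'(t). \tag{19}$$

We next compute $\Gamma(t,0)$. Since $\partial_se_\ell^2=2(\lambda-\ell(s))e_\ell^2$ and $|\ell'|\le L$,
$$2(\lambda-\ell(t))\int_0^te_\ell^2\,ds=1-e_\ell(t,0)^2+2\int_0^t(\ell(s)-\ell(t))e_\ell^2\,ds=1+O(e^{-\lambda t}+\lambda^{-2}).$$
By (12), $\int_0^t|k_1^2-e_\ell^2|\,ds\le C\lambda^{-3}$. Therefore
$$\lambda\Gamma(t,0)=1+\ell(t)/\lambda+O(e^{-\lambda t}+\lambda^{-2}).$$

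By (13) and (16), the conditional mean of $\sqrt\lambda\,Y_t$ given $u_0$ is $-e^{-bt}z_0/\sqrt\lambda+O(|u_0|\mathcal R')$. Lemma 9 shows that the law of $\sqrt\lambda\,Y_t$ is within $C\mathcal R'$ of $\mathbb E\,g(\cdot-X)$, where
$$g=\mathcal N(0,1+\ell(t)/\lambda),\qquad X=-e^{-bt}Z_0/\sqrt\lambda .$$
For any centred random variable $X$, Taylor's formula in $L^1$ gives
$$\big\|\mathbb E\,g(\cdot-X)-g-\tfrac12(\mathbb EX^2)g''\big\|\le C\,\mathbb E|X|^3. \tag{20}$$
So we may replace our $X$ by a centred Gaussian with the same variance, at cost $C\varepsilon^{3/2}$. With (19), this proves the first claim.

The same computation gives the first claim for $f^{\rm OU}$, with $\ell$ replaced by $0$. That version also holds for $\Pi$: apply (20) with $g=\varphi$ and $X=-S_t/\sqrt\lambda$, and note that $\mathbb ES_t^2=e^{-2bt}\mathbb EZ_0^2+O(\varepsilon)$.

Finally, $\mathcal N(0,1+s)=\varphi+\frac s2\varphi''+O(s^2)$ in $L^1$ as $s\to0$, and $\frac12\|\varphi''\|=\sqrt{2/(\pi e)}$. The distance from $f_1$ to the first marginal of either profile is therefore
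$$\sqrt{2/(\pi e)}\,|\ell(t)|/\lambda+O(\mathcal R').$$
The distance between the joint laws is at least as large. ∎

## 7. Proofs of Theorem 3 and Corollary 4

**Proof of Theorem 3.** Let $n=\bar\nu(t)*\mathcal N(0,a^2\sigma^2/\lambda^2)$. The derivative of $s\mapsto e^s\bar\nu_0(e^s\cdot)$ has norm $\|(z\bar\nu_0)'\|\le1+m_1$. Since $(\beta-b)t=at/\lambda$, this gives
$$\|\operatorname{Law}(S_t)-n\|\le\delta+C\varepsilon t. \tag{21}$$
By scaling and Taylor's formula of order $j$,
$$\|n-\bar\nu(t)\|=\Delta(t)\le C(\varepsilon e^{bt})^j. \tag{22}$$

The shear $(y,z)\mapsto(y+z/\lambda,z)$ sends $\Pi(t)$ to the law of
$$\big((1+a/\lambda^2)\xi,\ S_t+a\xi/\lambda\big).$$
We make three replacements in this vector.

1. Replace $S_t$ by a variable of law $n$, independent of $\xi$. The cost is given by (21).
2. Remove the term $a\xi/\lambda$. Conditioning on $\xi$, the cost is at most $|a|\lambda^{-3/2}\|n'\|$.
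3. Remove the factor $1+a/\lambda^2$. By Lemma 9, the cost is $O(\varepsilon^2)$.

We have $\|n'\|\le m_1e^{bt}$ for all $t$. For $t\ge1$ we also have $|a|\,\|n'\|\le\lambda/\sigma\le C\lambda$. Undoing the shear and using Theorem 1, we obtain
$$\|f(t)-M_\lambda(y+z/\lambda)n(z)\|\le\delta+C\big(\mathcal R+\varepsilon t+\min(\varepsilon^{3/2}e^{bt},\sqrt\varepsilon)\big). \tag{23}$$
Since $\varepsilon^{3/2}e^{bt}\le\varepsilon+(\varepsilon e^{bt})^j$, estimates (22) and (23) give (4).

Next, $\mathcal E(t)=\|f(t)-M_{\rho/\theta^2}\otimes\bar\nu(t)\|$ by scaling. Lemma 9 gives
$$\|M_{\rho/\theta^2}-M_\lambda\|\le C\min(1,\varepsilon^{-1}e^{-2\lambda t})\le C\varepsilon^{-1/2}e^{-\lambda t}.$$
Hence
$$\mathcal E(t)=\|f(t)-M_\lambda\otimes\bar\nu(t)\|+O(\mathcal R). \tag{24}$$

Let $\Theta(s)=\|\varphi(\cdot+s)-\varphi\|=2\int_{-|s|/2}^{|s|/2}\varphi$. It satisfies
$$|\Theta-1|\le1,\qquad\Theta(s)\le|s|,\qquad\Theta(s)=\sqrt{2/\pi}\,|s|+O(s^2)\quad\text{on }\mathbb R.$$
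For every probability density $g$,
$$\|M_\lambda(y+z/\lambda)g(z)-M_\lambda\otimes g\|=\int\Theta(z/\sqrt\lambda)\,g(z)\,dz. \tag{25}$$
For $g=\bar\nu(t)$, the right side differs by at most $\delta$ from
$$\mathbb E\,\Theta(e^{-bt}S_0/\sqrt\lambda)=\sqrt{2/(\pi\lambda)}\,e^{-bt}\,\mathbb E|Z_0|+O(\varepsilon).$$
With (4) and (24), this proves (5).

For $g=n$, estimate (21) bounds (25) by $\delta+C\varepsilon t+C\sqrt\varepsilon$. Combining this with (23), (24) and the equality in (22) proves (6). ∎

**Proof of Corollary 4.** Integrating (5) with $j=1$ and $\delta\le\delta_0+C\varepsilon$ gives (7).

For item 1, use $\mathcal E\le2$ for $t\le2|\ln\varepsilon|/\lambda$, and (5) afterwards. For the lower bound, $\sup\bar\nu_0\le m_1/2$ gives $\mathbb P(|S_0|\le s)\le m_1s+\delta/2$. Taking $s=1/(4m_1)$ and $\delta\le1$ yields
$$\mathbb E|Z_0|\ge\frac1{16m_1}-C\varepsilon .$$

For item 2, let $\gamma=\|f(t)-\pi_1\otimes\pi_2\|$. Taking marginals gives $\|f_i-\pi_i\|\le\gamma$ for $i=1,2$. Hence
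$$\|f-M_\lambda\otimes\bar\nu\|\le3\gamma+\|f_1-M_\lambda\|+\|f_2-\bar\nu\|\le3\gamma+O_t(\varepsilon),$$
by Theorem 2 and (4). By (5), (24) and item 1, the left side is at least a positive multiple of $\sqrt\varepsilon$.

For item 3, take $t=b^{-1}\ln\lambda+s$. The right side of (6) tends to $0$, and $\sigma^2e^{2bt}/\lambda^2\to e^{2bs}/b$. This gives the stated limit. As $s\to-\infty$, the Gaussians form an approximate identity. As $s\to+\infty$ with $a\neq0$, the convolution tends uniformly to $0$, so its distance to $\bar\nu_0$ tends to $2$. ∎

## 8. Proof of Theorem 5

Define $F(V,y)=\int_0^1r(V,sy)\,\frac{ds}s$. Then
$$y\,\partial_yF=r,\qquad\partial_y^2F=\int_0^1sN''(V+sy)\,ds.$$
For bounded $V$, the assumption on $N'''$ gives $|F|\le C(y^2+|y|^p)$ and
$$|\partial_VF|+|\partial_yF|+\big|\partial_y^2F-\tfrac12N''(V)\big|\le C\big(|y|+|y|^{p-1}\big).$$
The right side has $L^2(f)$ norm at most $C\Lambda$. Since $q\ge2p$, the function $\ell y-z+R$ is bounded in $L^2(f)$.

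Let $H=\int F(V,y)\,df$. Then $|H|\le C\Lambda$. Testing (9) with $F$ and using the bound on $\partial_tV$ gives
$$\partial_tH=-\lambda\int r\,df+\tfrac12N''(V)+O(\Lambda).$$
By (8), $\partial_tV=N(V)+\int r\,df-W-\mathcal LV$. The term $\int r\,df$ therefore cancels in the equation for $\hat V=V+H/\lambda$:
$$\partial_t\hat V=N(V)+\frac{N''(V)}{2\lambda}-W-\mathcal LV+O(\varepsilon\Lambda).$$
Moreover, $\partial_tW=aV-bW+c$ and $|\hat V-V|\le C\varepsilon\Lambda$. Since $\mathbb EY_0=0$, we have $\hat V(0)=\tilde V(0)$.

Thus $(\hat V,W)$ is bounded and solves the system for $(\tilde V,\tilde W)$, with the same initial data, up to a residual. By Lemma 6, the supremum of this residual over $K$ is at most $C\varepsilon(\sqrt\varepsilon+e^{-m_*t/\varepsilon})$. Its integral over $[0,T]$ is at most $C_T\varepsilon^{3/2}$.

The vector field is locally Lipschitz on bounded functions on $K$, uniformly in $\varepsilon$. Gronwall's lemma gives
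$$\sup_K\big(|\hat V-\tilde V|+|W-\tilde W|\big)\le C_T\varepsilon^{3/2}$$
as long as the left side is at most $1$. For small $\varepsilon$, continuation gives existence and this bound on all of $[0,T]$. Consequently,
$$|V-\tilde V|\le C_T\big(\varepsilon^{3/2}+\varepsilon e^{-\lambda t}\big),\qquad|W-\tilde W|\le C_T\varepsilon^{3/2}.$$

The density $g=M_\lambda(y+z/\lambda)\bar\nu(t,z)$ satisfies $\|\partial_yg\|\le\sqrt\lambda$ and $\|\partial_zg\|\le C_T$. Moving its centre from $(V,W)$ to $(\tilde V,\tilde W)$ therefore costs at most $C_T\mathcal R(t)$. The theorem follows from (4). ∎
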